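\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Func}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geodesics on the quantomorphism group]{Existence and nonexistence of geodesics on the quantomorphism group}
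\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a contact form on a closed manifold $M^{2n+1}$. A Riemannian metric $g$ on $M$ defines a right-invariant $L^2$ metric on the group of diffeomorphisms preserving $\theta$. Ebin and Preston proved that its geodesics exist for all time when the Reeb flow is a free circle action by isometries and the two volume forms are proportional. We remove all conditions on $g$ and extend their theorem to a class containing every $K$-contact form, in $H^s$ for each real $s>n+1$. For an arbitrary contact form we construct global weak geodesics that conserve energy.

Smooth geodesics, however, need not exist. If closed Reeb orbits fill an open set but the Reeb flow is not periodic, then for every $g$ there is a dense set of smooth velocities tangent to no smooth geodesic, however short. Such forms occur arbitrarily close to every regular form. In dimension three this is the only obstruction, so we determine exactly which contact forms have a geodesically complete quantomorphism group.
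\end{abstract}

\maketitle

\section{Introduction and Background}

A contact form has two natural groups of symmetries: the diffeomorphisms preserving its kernel, and those preserving the form itself. The second group depends delicately on the Reeb dynamics, and we study how this affects its geodesics. Throughout, $M$ is a closed connected manifold of dimension $2n+1\ge3$, and $\theta$ is a smooth $1$-form for which $\nu=\theta\wedge(d\theta)^n$ is a volume form. The Reeb field $E$ is defined by $\theta(E)=1$ and $\iota_Ed\theta=0$, and its flow is $\varphi_t$. The flow is \emph{periodic} if $\varphi_T=\id$ for some $T>0$, and $\theta$ is \emph{regular} if the flow is a free circle action.

The \emph{quantomorphism group} is $\Diff_q(M)=\{\eta \mid \eta^*\theta=\theta\}$. Any Riemannian metric $g$ on $M$ gives it the right-invariant metric
\begin{equation}\label{metric}
\llangle u\circ\eta,w\circ\eta\rrangle_\eta=\int_M g(u,w)\,\nu .
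\end{equation}
We assume no relation between $g$ and $\theta$. Using another volume form in \eqref{metric} would only change $g$ by a conformal factor.

For regular forms, the differentiable structure of $\Diff_q(M)$ goes back to Omori~\cite{omori} and Ratiu-Schmid~\cite{RS}, and its metric was studied by Smolentsev (see \cite{smolentsev}). Following Ebin's work on symplectomorphisms~\cite{ebin}, Ebin and Preston~\cite[Theorem 4.6]{EP1} proved that $H^s$ geodesics exist for all time, for integers $s>n+1$, provided that $\theta$ is regular, $E$ is a Killing field of $g$, and the volume form of $g$ is a constant multiple of $\nu$. In \cite{EP2} they treated the contactomorphism group, gave a continuation criterion there, and recovered global existence for regular forms with associated invariant metrics. Modin and Suri~\cite{MS} treated invariant metrics on $S^3$ for which $\lvert E\rvert$ varies, and Inci~\cite{inci} obtained real exponents $s>n+1$ for symplectomorphisms of $\R^{2n}$. At the other extreme, the group can be essentially just the Reeb flow; see Casals-Sp\'a\v{c}il~\cite{CS} and Oh-Savelyev~\cite{OS}.

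It is natural to ask whether $\Diff_q(M)$ is geodesically complete for every $\theta$ and every $g$. We prove the following, always for an arbitrary metric $g$.
\begin{itemize}
\item For every contact form, each smooth velocity generates a global weak geodesic of constant energy. It agrees with the smooth geodesic for as long as the latter exists (Theorem~\ref{weakthm}).
\item For forms of compact type, which include all $K$-contact forms, $H^s$ geodesics exist for all time for every real $s>n+1$, and their norms grow at most doubly exponentially (Theorem~\ref{globalthm}).
\item The answer to the question is no, in every dimension. Among forms whose closed Reeb orbits fill an open set, smooth geodesics exist for all data if and only if the Reeb flow is periodic. Otherwise even local existence fails (Theorem~\ref{nonexistence} and Corollary~\ref{converse}).
\item In dimension three, $\Diff_q(M)$ is geodesically complete if and only if the Reeb flow is periodic or the union of its closed orbits has empty interior (Theorem~\ref{threethm}).
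\end{itemize}
The first two results adapt known methods, which we credit as they are used. The main new argument is the proof of nonexistence. Remark~\ref{open} lists what remains unsettled.

We now fix notation; the standard facts used here can be found in \cite{EP1,geiges}. For a function $f$, let $Sf$ be the vector field with
$$\theta(Sf)=f,\qquad \iota_{Sf}d\theta=E(f)\,\theta-df .$$
Let $\Func=\{f\in C^\infty(M)\mid E(f)=0\}$ be the space of smooth first integrals. The smooth fields whose flows preserve $\theta$ are exactly the $Sf$ with $f\in\Func$. They commute with $E$ and preserve $\nu$. The bracket $\{f,h\}=Sf(h)$ makes $\Func$ a Poisson algebra, with $[Sf,Sh]=S\{f,h\}$. Quantomorphisms preserve $E$, $\nu$ and $\Func$, and commute with $S$. In these terms \eqref{metric} is
$$a(f,h)=\int_M g(Sf,Sh)\,\nu .$$
Divergences, adjoints and $L^p$ norms on $M$ are taken with respect to $\nu$. We write $\Func^\sigma$ for the closure of $\Func$ in $H^\sigma(M)$.

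By Darboux's theorem each point is the center of a \emph{box} $O\times(-\delta,\delta)$, with $O\subset\R^{2n}$ a ball, in which $\theta=dz+\sum_{k\le n}x^k\,dx^{n+k}$. In a box $E=\partial_z$, first integrals are functions of $x$ alone, and their bracket is $J^{ij}\partial_if\,\partial_jh$ for a constant invertible skew matrix $J$.

\begin{proposition}\label{embedding}
The form $a$ is equivalent to the $H^1$ inner product on $\Func^1$. If $k\ge0$ is an integer, $0\le\alpha<1$ and $\sigma>n+k+\alpha$, then $\Func^\sigma$ embeds continuously in $C^{k,\alpha}(M)$.
\end{proposition}

\begin{proof}
Since $d\theta$ is nondegenerate on $\ker\theta$, every function satisfies
\begin{equation}\label{pointwise}
\lvert Sf\rvert^2+(Ef)^2\simeq f^2+\lvert df\rvert^2
\end{equation}
pointwise. This gives the first claim. The second is the Sobolev embedding in $2n$ variables, applied in finitely many boxes.
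\end{proof}

\begin{defn}
The form $\theta$ is of \emph{compact type} if some compact Lie group $K$ acts smoothly on $M$ by quantomorphisms, and $\Func$ is the space of smooth $K$-invariant functions.
\end{defn}

\begin{exmp}\label{Kcontact}
The form $\theta$ is \emph{$K$-contact} if $E$ is a Killing field of some metric, not necessarily $g$. Then $\theta$ is of compact type, with $K$ the closure of the Reeb flow in the isometry group of that metric. Averaging over this torus shows that $\Func^\sigma$ consists of all first integrals of class $H^\sigma$. This covers all periodic Reeb flows and all Sasakian manifolds. It covers, for instance, the irrational ellipsoids in $\mathbb C^{n+1}$, whose orbit spaces are not Hausdorff.
\end{exmp}

\begin{exmp}
Compact type is more general than $K$-contact. On $S^5\subset\mathbb C^3$ put $r=\lvert z_1\rvert^2$ and $\theta=e^{-r}\sum(x_j\,dy_j-y_j\,dx_j)$. The Reeb flow rotates $z_1$ with frequency $e^r(2-r)$, and $(z_2,z_3)$ with frequency $e^r(1-r)$. The ratio is irrational on a dense set, so $\Func$ consists of the invariants of the corresponding $2$-torus. Since the frequencies vary, $D\varphi_t$ is unbounded, and $E$ is not a Killing field of any metric.
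\end{exmp}

\section{The geodesic equation and its weak solutions}

In this section $\theta$ is arbitrary. We cannot assume that $\Diff_q(M)$ is a manifold, so we work with the variational equation itself.

Let $\eta(t)$ be a smooth path of quantomorphisms with $\dot\eta=u\circ\eta$ and $u=Sf$. Take $w=Sh$ with $h\in\Func$, let $\psi_\tau$ be its flow, and vary the path to $\psi_{\tau\chi(t)}\circ\eta(t)$ with $\chi$ compactly supported. The first variation of $u$ is $\chi'w+\chi[u,w]$. So the energy is stationary under these variations exactly when the Euler-Arnold equation holds:
\begin{equation}\label{geodesic}
\frac{d}{dt}a(f,h)=a(f,\{f,h\})\qquad\text{for all }h\in\Func .
\end{equation}
Since $g(u,[u,w])=g(u,\nabla_uw)-\frac12w(\lvert u\rvert^2)$ and $\diver w=0$, we can also write it as
\begin{equation}\label{weakform}
\frac{d}{dt}a(f,h)=\int_Mg(u,\nabla_uw)\,\nu=\frac12\int_M(\Lie_wg)(u,u)\,\nu .
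\end{equation}

\begin{defn}
Let $I$ be a nondegenerate interval. A \emph{weak geodesic} is a solution $f\in C(I,\Func^1)$ of \eqref{weakform} for which $a(f,f)$ is constant. For $s>n+1$, an \emph{$H^s$ geodesic} is a solution $f\in C(I,\Func^{s+1})\cap C^1(I,\Func^s)$ of \eqref{geodesic}. A \emph{smooth geodesic} is one that is an $H^s$ geodesic for all $s$. The group is \emph{geodesically complete} if every $f_0\in\Func$ is the initial value of a smooth geodesic defined on $\R$.
\end{defn}

By Proposition~\ref{embedding}, \eqref{weakform} extends to $h\in\Func^{s+1}$. Taking $h=f$ shows that an $H^s$ geodesic has constant energy, so it is a weak geodesic. The next lemma is the classical relative energy estimate.

\begin{lemma}\label{stability}
Let $f$ be a weak geodesic and $\tilde f$ an $H^s$ geodesic on $I\ni0$, with velocities $u$ and $\tilde u$. Then
$$\lVert u(t)-\tilde u(t)\rVert_{L^2}\le\lVert u(0)-\tilde u(0)\rVert_{L^2}\exp\Big\lvert\int_0^t\lVert\nabla\tilde u\rVert_{L^\infty}\,dt'\Big\rvert .$$
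\end{lemma}

\begin{proof}
Integrating by parts in \eqref{weakform} gives $a(\partial_t\tilde f,h)=-\int g(\nabla_{\tilde u}\tilde u,Sh)\,\nu$, and this extends to $h\in\Func^1$. Hence
$$\frac{d}{dt}a(f,\tilde f)=\int_Mg(u,\nabla_{u-\tilde u}\tilde u)\,\nu=\int_Mg(u-\tilde u,\nabla_{u-\tilde u}\tilde u)\,\nu ,$$
where the last step uses $\diver(u-\tilde u)=0$. Both energies are constant, so the left side equals $-\frac12\frac{d}{dt}\lVert u-\tilde u\rVert_{L^2}^2$. Now apply Gronwall's inequality.
\end{proof}

The existence proof uses transport of vorticity and compactness, as in Yudovich~\cite{yudovich} and, for rough planar domains, G\'erard-Varet and Lacave~\cite{GL}. We approximate the velocity within $\Func$, so no elliptic regularity is needed.

\begin{theorem}\label{weakthm}
Let $\theta$ and $g$ be arbitrary. Every $f_0\in\Func^2$ is the initial value of a weak geodesic defined on $\R$. It coincides with any $H^s$ geodesic with the same initial value on the interval where the latter exists.
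\end{theorem}

\begin{proof}
Choose an $a$-orthonormal basis $e_1,e_2,\dots$ of $\Func^1$ lying in $\Func$. Define $G\colon L^2\to\Func^1$ by $a(G\rho,h)=\int\rho h\,\nu$, so that $G\rho=\sum_i(\int\rho e_i\,\nu)e_i$. Let $G_j$ be the sum of the terms with $i\le j$. The operator $G$ is compact, being adjoint to the inclusion $\Func^1\to L^2$, and so $G_j\to G$ in norm. Integration by parts gives $m_0\in L^2$ with $f_0=Gm_0$.

For a continuous curve $c(t)$ in $\R^j$, let $\eta_c$ be the flow of $\sum c_iSe_i$. The map
$$c\mapsto\Big(\int_Mm_0\,(e_i\circ\eta_c)\,\nu\Big)_{i\le j}$$
takes values in a fixed ball in the supremum norm. By Gronwall's inequality it is a contraction of that ball on a time interval depending only on $j$ and $\lVert m_0\rVert_{L^1}$. Since $\eta_c$ preserves $\nu$, we can repeat this indefinitely. We obtain for all $t$ a function $m_j(t)$, equimeasurable with $m_0$, that is transported by $Sf_j$, where $f_j=G_jm_j$. Thus
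\begin{equation}\label{approx}
\frac{d}{dt}\int_Mm_jh\,\nu=\int_Mm_j\,Sf_j(h)\,\nu\qquad\text{for }h\in C^\infty(M).
\end{equation}
Taking $h=e_i$ and summing gives $\frac{d}{dt}a(f_j,f_j)=2\int m_j\{f_j,f_j\}\,\nu=0$.

The right side of \eqref{approx} is bounded uniformly in $j$ and $t$. So a subsequence of $m_j(t)$ converges weakly in $L^2$, for every $t$, to a weakly continuous $m(t)$. Then $f_j(t)\to f(t):=Gm(t)$ strongly in $\Func^1$. The limit is continuous, has constant energy, and starts at $f_0$. Passing to the limit in the integrated form of \eqref{approx} gives $\frac{d}{dt}a(f,h)=\int m\{f,h\}\,\nu$ for $h\in\Func$.

It remains to identify the right side. Let $u=Sf$, let $\psi_\tau$ be the flow of $w=Sh$, and put $f_\tau=f\circ\psi_\tau\in\Func^1$. A change of variables gives
$$\int_Mm\,(f_\tau-f_{-\tau})\,\nu=a(f,f_\tau)-a(f,f_{-\tau})=\int_M(\psi_{-\tau}^*g-g)(\psi_{-\tau}^*u,u)\,\nu .$$
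Divide by $\tau$ and let $\tau\to0$. Since $w(f)=-\{f,h\}$, we get $2\int m\{f,h\}\,\nu=\int(\Lie_wg)(u,u)\,\nu$, which proves \eqref{weakform}. The last assertion follows from Lemma~\ref{stability}.
\end{proof}

\section{Local and global existence for forms of compact type}

In this section $\theta$ is of compact type, so $\Func^\sigma$ is the space of $K$-invariant elements of $H^\sigma$. There is no quotient manifold to work on. Instead we average the metric and use the elliptic operator that Ebin and Preston~\cite{EP2} attach to the contactomorphism group. The first-order equation for the flow is also theirs. For an associated $K$-contact metric, global existence could be deduced from their continuation criterion as well.

Let $\bar g$ be the average of $g$ over $K$. The fields $Sf$ with $f\in\Func$ are $K$-invariant, so replacing $g$ by $\bar g$ does not change $a$. Let $S^*$ be the adjoint of $S$ for $\bar g$, and put
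$$A=S^*S-E^2 .$$
By \eqref{pointwise}, $A$ is a positive self-adjoint elliptic operator on $M$. It commutes with $K$, so it is an isomorphism from $\Func^{\sigma+2}$ to $\Func^\sigma$. Also $a(f,h)=\int(Af)h\,\nu$ on $\Func$. An invariant distribution that annihilates $\Func$ is zero, so \eqref{geodesic} is equivalent to
\begin{equation}\label{transport}
\partial_tm+\diver(mu)=0,\qquad m=Af,\quad u=Sf .
\end{equation}
We use the norms $\lVert m\rVert_\sigma=\lVert A^{\sigma/2}m\rVert_{L^2}$. We also fix finitely many smooth vector fields $X_i$ and $1$-forms $\beta^i$ with $u=\sum\beta^i(u)X_i$ for all $u$. Finally, $\Diff^s(M)$ denotes the Hilbert manifold of $H^s$ diffeomorphisms~\cite{EM}.

\begin{lemma}\label{smoothfield}
For an integer $s\ge n+2$, the formula
$$\mathcal X(\eta,m_0)=\big(SA^{-1}(m_0\circ\eta^{-1})\big)\circ\eta$$
defines a $C^\infty$ map $\Diff^s(M)\times H^{s-1}(M)\to T\Diff^s(M)$.
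\end{lemma}

\begin{proof}
For an operator $P$ on functions write $P_\eta\phi=(P(\phi\circ\eta^{-1}))\circ\eta$. If $P$ is a first-order differential operator, the coefficients of $P_\eta$ are smooth functions of $\eta$ and $D\eta$, and they lie in the algebra $H^{s-1}$. So $P_\eta\colon H^k\to H^{k-1}$ depends smoothly on $\eta$ for $1\le k\le s$, as in \cite{EM}. It follows that $P_\eta\colon H^s\to H^{s-2}$ is smooth in $\eta$ when $P$ has order two. In particular the isomorphism $A_\eta$ and its inverse are smooth in $\eta$.

Put $D_i=\beta^i\circ S$, a first-order scalar operator. Then $[A,D_i]$ has order at most two, and
$$(D_iA^{-1})_\eta=A_\eta^{-1}\big((D_i)_\eta+[A,D_i]_\eta A_\eta^{-1}\big)$$
is a smooth family of maps $H^{s-1}\to H^s$. The lemma follows, since $\mathcal X(\eta,m_0)=\sum_i\big((D_iA^{-1})_\eta m_0\big)\,X_i\circ\eta$.
\end{proof}

We need two standard estimates. The first is the Kato-Ponce inequality~\cite{KP} in the form of \cite[\S3.6]{taylor1}: for a pseudodifferential operator $P$ of order $s>0$,
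\begin{equation}\label{KP}
\lVert P(bm)-bPm\rVert_{L^2}\le C\big(\lVert b\rVert_{C^1}\lVert m\rVert_{H^{s-1}}+\lVert b\rVert_{H^s}\lVert m\rVert_{L^\infty}\big).
\end{equation}
The second is the logarithmic estimate of Beale-Kato-Majda type~\cite{BKM}: for $0<\alpha<1$,
\begin{equation}\label{log}
\lVert A^{-1}m\rVert_{C^2}\le C\lVert m\rVert_{L^\infty}\log\big(e+\lVert m\rVert_{C^{0,\alpha}}/\lVert m\rVert_{L^\infty}\big).
\end{equation}
It holds because $A^{-1}$ maps $L^\infty$ to the Zygmund space $C^2_*$ and $C^{0,\alpha}$ to $C^{2,\alpha}$, while $\lVert f\rVert_{C^2}\le C(k\lVert f\rVert_{C^2_*}+2^{-k\alpha}\lVert f\rVert_{C^{2,\alpha}})$ for all $k\ge1$; see \cite[Chapter 13, \S8]{taylor2}.

\begin{theorem}\label{globalthm}
Let $\theta$ be of compact type, let $g$ be any metric, and let $s>n+1$ be real. Every $f_0\in\Func^{s+1}$ is the initial value of a unique $H^s$ geodesic defined on $\R$, which is smooth if $f_0$ is. If $m_0=Af_0\neq0$, then
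\begin{equation}\label{doubleexp}
\log\Big(e+\frac{\lVert m(t)\rVert_{s-1}}{\lVert m_0\rVert_{L^\infty}}\Big)\le e^{C\lVert m_0\rVert_{L^\infty}\lvert t\rvert}\,\log\Big(e+\frac{\lVert m_0\rVert_{s-1}}{\lVert m_0\rVert_{L^\infty}}\Big),
\end{equation}
with $C$ independent of $f_0$ and $t$. If $s$ is an integer, the flow $\eta(t)$ of $Sf$ consists of $H^s$ quantomorphisms, and the exponential map $f_0\mapsto\eta(1)$ is a $C^\infty$ map from all of $\Func^{s+1}$ to $\Diff^s(M)$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{stability}.

\emph{Local existence.} Let $s$ be an integer, and solve $\dot\eta=\mathcal X(\eta,m_0)$ with $\eta(0)=\id$ by Lemma~\ref{smoothfield}. Conjugation by $K$ preserves this initial value problem, so $\eta(t)$ commutes with $K$. Thus $m=m_0\circ\eta^{-1}$ is a continuous curve in $\Func^{s-1}$, and $f=A^{-1}m$ is a continuous curve in $\Func^{s+1}$. The curve $\eta$ is the flow of $Sf$, so it preserves $\theta$, and \eqref{transport} holds.

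Because $\mathcal X$ is linear in $m_0$, the time of existence is at least $c/\lVert m_0\rVert_{s-1}$. Moreover $\mathcal X(\eta\circ\psi,m_0\circ\psi)=\mathcal X(\eta,m_0)\circ\psi$. So we can restart at any time, and the solution continues as long as $\lVert m\rVert_{s-1}$ stays bounded.

If $f_0$ is smooth, so is the solution, by the argument of \cite[\S12]{EM}. Indeed, let $\psi$ be a composition of flows of smooth vector fields for times $\tau_1,\dots,\tau_k$. Then $\eta(t)\circ\psi$ solves the equation with initial point $\psi$ and parameter $m_0\circ\psi$. Hence it is smooth in $(t,\tau)$ with values in $\Diff^s(M)$, and differentiating in $\tau$ puts all derivatives of $\eta$ in $H^s$.

\emph{The estimate.} Consider a smooth solution and any real $s>n+1$, and put $\Lambda=A^{(s-1)/2}$. Write $\diver(mu)=\sum_iY_i\big(\beta^i(u)m\big)$, where $Y_i\phi=\diver(\phi X_i)$. Apply \eqref{KP} to $P=\Lambda Y_i$, and note that $\Lambda Y_i-X_i\Lambda$ has order $s-1$. This gives
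\begin{align*}
\lVert\Lambda\diver(mu)-u(\Lambda m)\rVert_{L^2}&\le C\big(\lVert u\rVert_{C^1}\lVert m\rVert_{s-1}+\lVert u\rVert_{H^s}\lVert m\rVert_{L^\infty}\big)\\
&\le C\lVert f\rVert_{C^2}\lVert m\rVert_{s-1}.
\end{align*}
Since $\int\Lambda m\;u(\Lambda m)\,\nu=0$, we get $\lvert\frac{d}{dt}\lVert m\rVert_{s-1}\rvert\le C\lVert f\rVert_{C^2}\lVert m\rVert_{s-1}$. The norm $\lVert m\rVert_{L^\infty}$ is constant, and Proposition~\ref{embedding} gives $\lVert m\rVert_{C^{0,\alpha}}\le C\lVert m\rVert_{s-1}$ for some $\alpha>0$. By \eqref{log}, the left side $y$ of \eqref{doubleexp} therefore satisfies $\lvert y'\rvert\le C\lVert m_0\rVert_{L^\infty}y$. This proves \eqref{doubleexp} and global existence for smooth data.

For integer $s$ and $f_0\in\Func^{s+1}$, continuous dependence on $m_0$ carries \eqref{doubleexp} over to the whole interval of existence. That interval is therefore $\R$. The exponential map is smooth because solutions of a smooth ordinary differential equation depend smoothly on parameters.

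\emph{Real exponents.} Approximate $f_0$ in $H^{s+1}$ by elements of $\Func$. On compact time intervals the corresponding solutions are bounded in $H^{s+1}$ by \eqref{doubleexp}, and Cauchy in $H^1$ by Lemma~\ref{stability}. So they converge uniformly in $H^{s'+1}$ for every $s'<s$. The limit $f$ solves \eqref{transport}, satisfies \eqref{doubleexp}, and is weakly continuous in $\Func^{s+1}$. The identity
$$\partial_tf=-A^{-1}\diver(mu)$$
and the product estimate in $H^{s'-1}\cap L^\infty$ show that $f$ is an $H^{s'}$ geodesic for $n+1<s'<s$. By \eqref{doubleexp}, $\limsup_{t\to0}\lVert m(t)\rVert_{s-1}\le\lVert m_0\rVert_{s-1}$, so $f$ is strongly continuous in $H^{s+1}$ at $t=0$. By uniqueness the same argument applies at every other time. The identity above then gives $f\in C^1(\R,\Func^s)$.
\end{proof}

\section{Nonexistence of geodesics}

Throughout this section we assume that the union of the closed Reeb orbits has nonempty interior, and that the Reeb flow is not periodic. On an open set $U$ of closed orbits, \eqref{geodesic} is an elliptic equation for $\partial_tf$. We will see that first integrals satisfy infinitely many conditions along $\partial U$, more than the solutions of this equation can meet. The difficulty is that $\partial U$ need not have any regularity. We first locate a useful boundary point.

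\begin{lemma}\label{periods}
For some $T>0$, the interior $U$ of $\Fix(\varphi_T)$ is nonempty and $\partial U$ contains a point of minimal period $T$.
\end{lemma}

\begin{proof}
Near the center of a box that is fixed by $\varphi_T$ we can write
\begin{equation}\label{return}
\varphi_T(x,z)=(\Phi(x),z+\tau(x)),\qquad\tau(0)=0 .
\end{equation}
If $\Phi=\id$ near $0$, then $\varphi_T^*\theta=\theta$ gives $d\tau=0$, so $\varphi_T=\id$ near the center.

By compactness the boxes can be chosen with a common $\delta$. In particular periods are bounded below. Cover $(0,\infty)$ by countably many compact intervals $I$ of length less than $\delta/2$. The set of points with a period in $I$ is closed, and by Baire's theorem one such set has an interior point $p$. Let $T\in I$ be a period of $p$. For $x$ near $0$ there is $t\in I$ with $(x,0)=\varphi_t(x,0)=(\Phi(x),\tau(x)+t-T)$. So $\Phi=\id$ near $0$, and $U\ne\emptyset$. Dividing $T$ by an integer, we may assume that $\Fix(\varphi_{T/l})$ has empty interior for each integer $l\ge2$.

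Since $U\ne M$, the boundary $\partial U$ is nonempty. Since $U$ is the interior of its closure, $\partial U$ separates every connected neighborhood of each of its points. Choose $p\in\partial U$ with minimal period $T/l$ and $l$ as small as possible, and suppose $l\ge2$. Put $\psi=\varphi_{T/l}$. A nearby point of $\partial U$ has minimal period $T/l'$ with $l'$ dividing $l$, so $l'=l$ and the point is fixed by $\psi$.

Now $D\psi(p)^l=I$ and $\det D\psi(p)=1$. If $D\psi(p)\ne I$, then $D\psi(p)-I$ has rank at least two. In that case $\Fix(\psi)$ lies near $p$ in a submanifold of codimension two, which cannot separate. So $D\psi(p)=I$, and we use Bochner's averaging trick. In a chart, $\frac1l\sum_{j=0}^{l-1}\psi^j$ is injective near $p$, and on $U$ it is unchanged by composition with $\psi$. Hence $\psi=\id$ on $U$ near $p$, contrary to the choice of $T$.
\end{proof}

Take a small box centered at such a point. It meets $U$ in a set $\Omega\times(-\delta,\delta)$. Put $Z=O\cap\partial\Omega$ and $\xi(x)=\Phi(x)-x$, with $\Phi$ as in \eqref{return}. A function is \emph{flat} on $Z$ if it vanishes there with all its derivatives. We have the following properties.
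\begin{enumerate}
\item[(i)] The map $\xi$ vanishes on $\Omega$, so it is flat on $Z$. The open set $\{\xi\ne0\}$ accumulates at every point of $Z$, by the remark after \eqref{return}.
\item[(ii)] Every $h\in\Func$ satisfies $h\circ\Phi=h$.
\item[(iii)] The map $(x,t)\mapsto\varphi_t(x,0)$ is injective on $\Omega\times\R/T\mathbb Z$ if $O$ is small, because the center has minimal period $T$. So each function in $C_c^\infty(\Omega)$ extends to an element of $\Func$ supported on the orbits through its support.
\end{enumerate}
By \emph{shrinking} we mean replacing $O$ with a smaller neighborhood of some point of $Z$. This preserves (i)--(iii).

Now let $\bar g=\frac1T\int_0^T\varphi_t^*g\,dt$. This metric is smooth on $M$, defines the same form $a$ on $\Func$, and is invariant under the Reeb flow on $U$. Let $S^*$ be the adjoint for $\bar g$. In this section $A$ denotes the operator on functions $F(x)$ given by
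$$AF=(S^*SF)\vert_{z=0}.$$
By \eqref{pointwise} it is a second-order elliptic operator with positive principal symbol. Its coefficients are smooth on all of $O$.

\begin{lemma}\label{division}
Let $c$ be a smooth vector-valued function on $O$ that is not flat on $Z$. After shrinking, $c=e\,c_1$, where $c_1$ is smooth and has a nowhere vanishing component, and one of the following holds: either $e=1$, or $Z=\{y=0\}$ for a coordinate $y$ and $e=y^k$ with $k\ge1$.
\end{lemma}

\begin{proof}
Let $k$ be the least order of a derivative of $c$ that is nonzero at some point $q\in Z$. If $k=0$, take $e=1$. Otherwise some derivative $y$ of order $k-1$ of a component vanishes on $Z$ and has $dy(q)\ne0$. Take a small ball about $q$ in coordinates that include $y$. Each of its halves $\{\pm y>0\}$ misses $Z$, so it lies either in $\Omega$ or outside $\overline\Omega$. Both cases occur, by (i). Hence $Z=\{y=0\}$ in the ball, and Taylor's formula finishes the proof.
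\end{proof}

\begin{lemma}\label{flatfield}
After shrinking, there is a nowhere vanishing smooth vector field $v$ on $O$ such that $v(h)$ is flat on $Z$ for every $h\in\Func$.
\end{lemma}

\begin{proof}
Let $D$ be the Jacobian determinant of $h_1,\dots,h_{2n}\in\Func$. By (ii), $dh_j(\xi)=O(\lvert\xi\rvert^2)$. Cramer's rule then gives $\lvert D\rvert\le C\lvert\xi\rvert$ wherever $\xi\ne0$. By (i), $D$ vanishes on $Z$. If $D$ were not flat on $Z$, Lemma~\ref{division} would give $Z=\{y=0\}$ and $\lvert D\rvert\ge c\lvert y\rvert^k$ near some point, with $c>0$. This is impossible, because $\xi=O(\lvert y\rvert^{k+1})$ and $\{\xi\ne0\}$ accumulates at that point. So every such $D$ is flat on $Z$.

Let $r$ be the largest integer for which some $r\times r$ Jacobian minor of some $h_1,\dots,h_r\in\Func$ is not flat on $Z$, the empty minor being $1$. We have shown that $r<2n$. Number the coordinates so that this minor uses $x^1,\dots,x^r$, and define a vector field $v_*$ by
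$$v_*(h)=\det\frac{\partial(h_1,\dots,h_r,h)}{\partial(x^1,\dots,x^{r+1})}.$$
Then $v_*$ is not flat on $Z$, but $v_*(h)$ is flat on $Z$ for every $h\in\Func$. Write $v_*=e\,v$ by Lemma~\ref{division}. Dividing by $e$ preserves flatness, so $v$ is the required field.
\end{proof}

If $v$ commuted with $A$, then for a first integral $h$ the function $v(h)$, cut off to zero outside $\Omega$, would solve an elliptic equation across $Z$. In general it does not commute. We replace commutation by an identity of Ore type, using the standard Noetherian property of filtered rings of differential operators (see \cite{bjork}). We first need some linear algebra.

\begin{lemma}\label{linear}
Let $P$ be a smooth matrix and $w$ a smooth vector on $O$. Suppose $Pb=w$ has a formal power series solution at each point of a dense subset of $Z$. Then, after shrinking, there is a smooth $b$ such that $Pb-w$ is flat on $Z$.
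\end{lemma}

\begin{proof}
We use induction on the number of unknowns. If $P$ is empty or flat on $Z$, then $w$ is flat on $Z$ and we take $b=0$. Otherwise write $P=eP_1$ by Lemma~\ref{division}. If $e=y^k$, formal solvability shows that the derivatives of $w$ of order less than $k$ vanish on a dense subset of $Z$, hence on $Z$. So in either case $w=ew_1$ with $w_1$ smooth. The system $P_1b=w_1$ is formally solvable at the same points. A nowhere vanishing entry of $P_1$ now eliminates one unknown and one equation.
\end{proof}

\begin{lemma}\label{ore}
After shrinking, there are an integer $N\ge0$ and differential operators $L$, $Q$, $R$ with smooth coefficients on $O$ such that
\begin{equation}\label{oreidentity}
Lv=QA+R .
\end{equation}
Here $L-A^{N+1}$ has order at most $2N+1$, the operator $Q-A^Nv$ has order at most $2N$, and the coefficients of $R$ are flat on $Z$.
\end{lemma}

\begin{proof}
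Put $v_0=v$ and $v_{j+1}=[A,v_j]$, so that $v_j$ has order at most $j+1$. Fix $q\in Z$. Let $\mathcal O$ be the ring of formal power series at $q$, and $\mathcal E_k$ the space of differential operators of order at most $k$ with coefficients in $\mathcal O$. Consider the Rees ring $\bigoplus_k\mathcal E_k\hbar^k$, where $\hbar$ is a central variable. When it is filtered by order, its associated graded ring is a polynomial ring over $\mathcal O$ in $2n+1$ variables. So the Rees ring is left Noetherian.

Consequently, for some $N$ the element $v_{N+1}\hbar^{N+2}$ lies in the left ideal generated by the $v_j\hbar^{j+1}$ with $j\le N$. Comparing coefficients of $\hbar^{N+2}$, we get formally at $q$
\begin{equation}\label{relation}
v_{N+1}=\sum_{j=0}^NB_jv_j,\qquad B_j\text{ of order at most }N+1-j .
\end{equation}
By Baire's theorem, after shrinking, a single $N$ works for a dense set of points $q\in Z$. Equation \eqref{relation} is a linear algebraic system for the coefficients of the $B_j$. So by Lemma~\ref{linear} we can choose smooth $B_j$ for which $R=v_{N+1}-\sum B_jv_j$ has coefficients flat on $Z$.

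Expanding the commutators gives $v_j=A^jv-Q_jA$, where $Q_0=0$ and
$$Q_j=\sum_{i=1}^j(-1)^{i-1}\binom ji A^{j-i}vA^{i-1}.$$
For $j\ge1$ the operator $Q_j$ has order $2j-1$ and the same principal symbol as $A^{j-1}v$. Set $L=A^{N+1}-\sum B_jA^j$ and $Q=Q_{N+1}-\sum B_jQ_j$. Then \eqref{oreidentity} holds. The orders are as claimed, since $B_jA^j$ has order at most $N+1+j$ and $B_jQ_j$ has order at most $N+j$.
\end{proof}

We can now test the geodesic equation on data concentrated near a boundary point.

\begin{theorem}\label{nonexistence}
Suppose that the union of the closed Reeb orbits has nonempty interior and that the Reeb flow is not periodic. Let $g$ be any metric. Then there are $s_0$ and $f_*\in\Func$ such that each line $f+\R f_*$ in $\Func$ contains at most two initial values of $H^s$ geodesics with $s\ge s_0$. In particular, a $C^\infty$-dense set of $f_0\in\Func$ admits no smooth geodesic on any interval $[0,\tau)$.
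\end{theorem}

\begin{proof}
Fix the data of Lemmas~\ref{flatfield} and~\ref{ore}, and let $s_0=n+2N+4$. Then $\Func^{s_0}\subset C^{2N+3}$. Call $f\in\Func$ \emph{admissible} if some $h\in\Func^{s_0}$ satisfies
\begin{equation}\label{admissible}
a(h,k)=a(f,\{f,k\})\qquad\text{for all }k\in\Func .
\end{equation}
The initial value of an $H^s$ geodesic with $s\ge s_0$ is admissible, with $h=\partial_tf(0)$. The right side of \eqref{admissible} is quadratic in $f$. So if three points of a line $f+\R f_*$ are admissible, a second divided difference shows that $f_*$ is admissible. It therefore suffices to find one inadmissible function. Suppose there is none.

\emph{The test data.} Take a point of $\Omega$ close to $Z$, and move the origin to a nearest point of $Z$. Then $\Omega$ contains an open ball with $0$ on its boundary. After a linear change of coordinates, the principal part of $A$ at $0$ is $-\Delta$. The bracket still has constant coefficients. Moreover there is an open half-space $\Pi$, with $0\in\partial\Pi$, such that each compact subset of $\Pi$ is carried into $\Omega$ by $X\mapsto\eps X$ for small $\eps>0$.

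Fix $F\in C_c^\infty(\Pi)$. Let $f_\eps\in\Func$ be the extension of $\eps^2F(x/\eps)$ given by (iii), and let $h_\eps$ solve \eqref{admissible} for $f=f_\eps$. The function $m_\eps=S^*Sf_\eps$ is a first integral supported in $U$, and it is bounded uniformly in $\eps$. With $\rho_\eps=-\{f_\eps,m_\eps\}$ we have
\begin{equation}\label{tested}
a(h_\eps,k)=\int_Mm_\eps\{f_\eps,k\}\,\nu=\int_M\rho_\eps k\,\nu .
\end{equation}
The function $S^*Sh_\eps-\rho_\eps$ is invariant on $U$. By \eqref{tested} it is orthogonal to the orbit average of every element of $C_c^\infty(U)$, so it vanishes on $U$. Thus
$$Ah_\eps=\rho_\eps\quad\text{on }\Omega .$$
In the box, $\rho_\eps(x)=r_\eps(x/\eps)$, where $r_\eps\to r:=\{F,\Delta F\}$ in $C_c^\infty(\Pi)$. By density we may take $k=h_\eps$ in \eqref{tested}. Since $\lVert df_\eps\rVert_{L^2}\le C\eps^{n+1}$, this gives
\begin{equation}\label{energy}
\lVert h_\eps\rVert_{H^1(O)}\le C\eps^{n+1}.
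\end{equation}

\emph{An equation across $Z$.} Let $W_\eps=1_\Omega\,v(h_\eps)$. For $h\in\Func$ the function $1_\Omega v(h)$ is smooth on $O$ and flat on $Z$, by Lemma~\ref{flatfield}. Approximating $h_\eps$ by elements of $\Func$, we see that $W_\eps\in C^{2N+2}(O)$, that $W_\eps(0)=0$, and that $LW_\eps=1_\Omega Lv(h_\eps)$. By \eqref{oreidentity},
\begin{equation}\label{across}
LW_\eps=Q\rho_\eps+1_\Omega Rh_\eps\quad\text{on }O .
\end{equation}

We claim that for fixed $\kappa$ the last term is bounded on $\lvert x\rvert\le\kappa\eps$, uniformly in $\eps$. Take such an $x\in\Omega$ and put $d=\dist(x,Z)$, so that $d\le\kappa\eps$. The ball of radius $d$ about $x$ lies in $\Omega$, and $d^j\lvert\nabla^j\rho_\eps\rvert\le C_j$ for every $j$. Interior estimates for $Ah_\eps=\rho_\eps$ on this ball, together with \eqref{energy}, give
$$\lvert\partial^\alpha h_\eps(x)\rvert\le C_\alpha d^{-\lvert\alpha\rvert-n}.$$
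The coefficients of $R$ are $O(d^j)$ for every $j$, which proves the claim.

\emph{The limit.} Put $w_\eps(X)=\eps^{-1}W_\eps(\eps X)$. By \eqref{energy}, $w_\eps$ is bounded in $L^2(\eps^{-1}O)$. Multiplying \eqref{across} by $\eps^{2N+1}$ gives
$$L_\eps w_\eps=Q_\eps r_\eps+O(\eps^{2N+1})$$
uniformly on compact sets. Here the coefficients of the rescaled operators $L_\eps$ and $Q_\eps$ converge smoothly on compact sets to those of $(-\Delta)^{N+1}$ and $(-\Delta)^N\partial_{v(0)}$. Interior $L^p$ estimates bound $w_\eps$ in $W^{2N+2,p}_{\mathrm{loc}}$ for every finite $p$. So a subsequence converges locally uniformly to a function $w\in L^2(\R^{2n})$ with
$$w(0)=0,\qquad(-\Delta)^{N+1}w=(-\Delta)^N\partial_{v(0)}r .$$
Since $w\in L^2$, we can divide by the symbol of $(-\Delta)^{N+1}$ in the Fourier transform. It follows that $w$ is the convolution of $r$ with the derivative of the Newtonian kernel along $v(0)$. That derivative is a nonzero multiple of
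$$\Psi(X)=\frac{v(0)\cdot X}{\lvert X\rvert^{2n}} .$$
Thus $w(0)=0$ says that $\int\Psi\{F,\Delta F\}\,dX=0$, and this holds for every $F\in C_c^\infty(\Pi)$.

\emph{The contradiction.} Let $Y^j=J^{ij}\partial_i\Psi$, a divergence-free field on $\Pi$. Integrating by parts twice gives
$$0=\int\Psi\{F,\Delta F\}\,dX=\int Y(F)\,\Delta F\,dX=-\int\sum_{i,j}\partial_iY^j\,\partial_iF\,\partial_jF\,dX .$$
Take $F=\chi(X)\cos(\lambda\zeta\cdot X)$ and let $\lambda\to\infty$. Since $\chi\in C_c^\infty(\Pi)$ and $\zeta$ are arbitrary, $\partial_iY^j+\partial_jY^i=0$ on $\Pi$. So $Y$ is a Euclidean Killing field, and hence affine. But $Y$ is nonzero and homogeneous of degree $-2n$. This contradiction proves the theorem.
\end{proof}

\begin{exmp}
Theorem~\ref{nonexistence} applies arbitrarily close to any form $\theta$ with periodic Reeb flow, and in particular to perturbations of the regular forms of \cite{EP1}. Choose $\chi\in\Func$ with $0\le\chi\le1$ that vanishes on an open set and takes the value $1$. Let $\theta_\eps=(1+\eps\chi)\theta$. Its Reeb field is $E$ on the interior of $\{\chi=0\}$ and $E/(1+\eps)$ on $\{\chi=1\}$. If $\eps>0$ is irrational, there are closed orbits with incommensurable periods, so the flow is not periodic.

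The construction only needs a tube of closed orbits. By the neighborhood theorem for transverse circles~\cite[\S2.5]{geiges}, every cooriented contact structure has a defining form with such a tube. So every such structure on $M$ has a defining form whose quantomorphism group lacks smooth geodesics for every metric.
\end{exmp}

\section{Geodesic completeness}

We now combine existence and nonexistence. The first consequence is a converse, in all dimensions, to the theorem of Ebin and Preston.

\begin{corollary}\label{converse}
Suppose the union of the closed Reeb orbits has nonempty interior, and fix any metric $g$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $f_0\in\Func$ generates a smooth geodesic for a short time.
\item[(b)] The group $\Diff_q(M)$ is geodesically complete.
\item[(c)] The Reeb flow is periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{nonexistence} shows that (a) implies (c). Example~\ref{Kcontact} and Theorem~\ref{globalthm} show that (c) implies (b). Clearly (b) implies (a).
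\end{proof}

In dimension three we can treat all contact forms.

\begin{theorem}\label{threethm}
Let $\theta$ be any contact form on a closed connected $3$-manifold. The following are equivalent.
\begin{enumerate}
\item[(a)] For some metric, every $f_0\in\Func$ generates a smooth geodesic for a short time.
\item[(b)] For every metric and every $s>2$, each $f_0\in\Func^{s+1}$ generates a unique $H^s$ geodesic defined on $\R$.
\item[(c)] Either the Reeb flow is periodic, or the union of its closed orbits has empty interior.
\end{enumerate}
In particular these conditions hold for every real-analytic contact form.
\end{theorem}

\begin{proof}
By uniqueness, (b) implies (a). By Theorem~\ref{nonexistence}, (a) implies (c). If the flow is periodic, (b) follows from Theorem~\ref{globalthm}.

Suppose then that the union of the closed orbits has empty interior. We claim that $\Func$ is abelian. If not, take $f,h\in\Func$ for which $c=\{f,h\}$ is not identically zero. On the open set $\{c\ne0\}$ the map $(f,h)$ is a submersion to $\R^2$. This set is invariant, since $c\in\Func$, so the components of the fibers in it are Reeb orbits. The orbit of a point $p$ in this set stays in the compact subset of its fiber defined by $c=c(p)$. It is also closed in the fiber, being a component. Hence it is a circle, and closed orbits fill $\{c\ne0\}$, a contradiction. So $\Func$ is abelian, and $f(t)=f_0$ solves \eqref{geodesic}. It is the only solution by Lemma~\ref{stability}. This proves (b).

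Finally, let $\theta$ be real-analytic and suppose closed orbits fill an open set. The first two paragraphs of the proof of Lemma~\ref{periods} give $\varphi_T=\id$ on an open set, and hence on $M$. So (c) holds.
\end{proof}

\begin{rem}\label{open}
For $n\ge2$ the classification is not complete. If $\Func$ is not abelian, $\theta$ is not of compact type, and the closed orbits fill no open set, we prove only the existence of weak geodesics. We do not know whether weak geodesics are unique in general. Nor do we claim that \eqref{doubleexp} is sharp. For the two-dimensional Euler equation, doubly exponential growth occurs in the disk~\cite{KS}, and in the plane for nonintegrable vorticity~\cite{CZ}, but we know of no such smooth example on a closed surface.
\end{rem}

\end{document}
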